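\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=3cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,float}

\floatstyle{ruled}
\newfloat{test}{H}{lotest}
\floatname{test}{Test}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\title{Direct Sum Testing: \\ Soundness Constant $1+\e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

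\begin{abstract}
Dinur and Golubev gave a $4$-query test for direct sums $f_1(x_1)\oplus\dots\oplus f_d(x_d)$ whose rejection probability determines the distance to the nearest direct sum up to an absolute constant factor. We bring this factor down to $1+\e$. Our test makes $\poly(1/\e)$ non-adaptive queries, however large $d$ and the alphabets are, and rejects every function at distance $\delta$ with probability between $(1-\e)\delta$ and $\delta$. This holds in the whole range $0\le\delta\le 1/2$. Any test with this guarantee needs $\Omega(1/\e)$ queries.

In the language of tensors, the largest correlation of a bounded tensor with a $\pm1$ tensor of rank one can be estimated to within $\e$ from $\poly(1/\e)$ entries, independently of the order and of the side lengths. The main step is to show that this correlation hardly grows when the coordinates are merged at random into a few blocks.
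\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and $X=[n_1]\times\dots\times[n_d]$. Points of $X$ are drawn uniformly, although everything below holds for any product distribution. A \emph{direct sum} is a function $X\to\F$ of the form $x\mapsto f_1(x_1)\oplus\dots\oplus f_d(x_d)$. For $f,g:X\to\F$ put $\dist(f,g)=\Pr_x[f(x)\ne g(x)]$, and let
\[
\delta(f)=\min\{\dist(f,g)\;:\;g\text{ is a direct sum}\}\in[0,1/2].
\]
We ask how accurately $\delta(f)$ can be measured with a number of queries that depends neither on $d$ nor on the $n_i$.

Direct sum testing was first studied in the symmetric case $f_1=\dots=f_d$ \cite{DDGKS}. Dinur and Golubev \cite{DG} settled the general case with their $4$-query Square in a Cube test. Its rejection probability is at most $4\delta(f)$, and their main theorem is the converse
\begin{equation}\label{eq:DG}
\delta(f)\le c\cdot\Pr[\text{the test rejects }f],
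\end{equation}
for an unspecified absolute constant $c$. Bogdanov and Prakriya \cite{BP} obtained such a test over every abelian group, and further tests were analyzed in \cite{ASS,WYZ}. These results lose at least a constant factor, and they do not distinguish between large distances. For example, the Square in a Cube test rejects a random function on $[n]^2$ with probability about $3/16$, although its distance is about $1/2$. It rejects random noise of rate $0.06$ in high dimension more often, with probability about $(1-0.88^4)/2>0.2$. For a related test over fixed alphabets, Bhangale, Khot, Liu and Minzer \cite{BKLM} treat the regime of small acceptance advantage. They deduce correlation with a product function times a low-degree function, which does not imply correlation with a direct sum.

We show that the loss can be made arbitrarily small. The test below folds $X$ into a grid of constant size, reads a sample of the grid, and rejects with probability equal to the distance that it observes.

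\begin{test}
\caption{Sample in a Grid test for $f:X\to\F$, with parameters $m$, $r=m^3$ and $N=m^8$.}\label{test:main}
\begin{enumerate}
\item Draw a uniform coloring $c:[d]\to[m]$ and independent points $a^1,\dots,a^r\in X$. For $z\in[r]^m$, let $\rho(z)\in X$ be the point that takes its coordinates of color $j$ from $a^{z_j}$, for each $j\in[m]$.
\item Draw independent uniform $z^1,\dots,z^N\in[r]^m$, and query $f$ at $\rho(z^1),\dots,\rho(z^N)$.
\item Reject with probability $\min_\psi \frac1N\,\big|\{s: f(\rho(z^s))\neq\psi(z^s)\}\big|$, where $\psi$ ranges over the direct sums on $[r]^m$.
\end{enumerate}
\end{test}

\begin{theorem}[Main]\label{thm:main}
For some absolute constant $C$, for every $m\ge 8$, every $d,n_1,\dots,n_d$ and every $f:X\to\F$,
\[
\Big(1-C\Big(\frac{\ln m}{m}\Big)^{1/6}\Big)\,\delta(f)\;\le\;\Pr[\text{Test~\ref{test:main} rejects }f]\;\le\;\delta(f).
\]
In particular, for every $\e\in(0,1)$ there is a non-adaptive test with $\poly(1/\e)$ queries such that every $f$ satisfies
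\[
\Pr[\text{reject}]\le\delta(f)\le(1+\e)\Pr[\text{reject}].
\]
\end{theorem}

Compared with \eqref{eq:DG}, we use more than four queries. This cannot be avoided: a test whose rejection probability is proportional to $\delta(f)$ up to a factor $1+\e$ needs $\Omega(1/\e)$ queries (Proposition~\ref{prop:lower}). So the dependence on $1/\e$ is polynomial. We do not determine its exponent, and our proof gives $\widetilde O(\e^{-48})$.

It follows that direct sums are tolerantly testable, in the sense of \cite{PRR}, for every pair of thresholds.

\begin{corollary}\label{cor:tolerant}
For all $\delta_0,\e\in(0,1)$, one can distinguish $\delta(f)\le\delta_0$ from $\delta(f)\ge(1+\e)\delta_0$, with probability $2/3$, using $\poly(1/\e)/\delta_0$ non-adaptive queries.
\end{corollary}

For bounded $d$, additive estimates of $\delta(f)$ follow from the sampling theorems for dense constraint satisfaction problems \cite{AFKK}. For $n_1=\dots=n_d=2$, the task amounts to estimating the largest Fourier coefficient. On that domain, Bafna, Srinivasan and Sudan \cite{BSS} gave a tolerant low-degree test for small distances which identifies variables at random and then samples; Test~\ref{test:main} has the same outline. We know of no earlier result that covers all distances when $d$ and the $n_i$ are both unbounded.

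The work closest to our proof is the tolerant product state test of Bao, Helsen and Nguyen \cite{BHN}. They show that merging the coordinates by a random coloring nearly preserves the largest overlap with a product vector of unit \emph{Euclidean} norm. That quantity does not determine $\delta(f)$. The majority of $d$ bits has constant overlap with such a vector, yet its distance from the direct sums tends to $1/2$. We borrow their two-copy analysis of the coloring, and add a rounding procedure that turns arbitrary $\pm1$ functions on the blocks into direct sums, one block at a time. This gives an additive approximation. A separate argument for small $\delta(f)$ makes it multiplicative.

\paragraph{Estimating the best rank-one approximation of a tensor.}
A \emph{sign product} is a function $\chi=\chi_1\otimes\dots\otimes\chi_d$ with $\chi_i:[n_i]\to\{-1,1\}$. For $h:X\to[-1,1]$ let
\[
\cor(h)=\max\{\E_x h(x)\chi(x)\;:\;\chi\text{ is a sign product}\}.
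\]
Then $\cor((-1)^f)=1-2\delta(f)$. The additive part of our argument applies to real entries as well.

\begin{corollary}\label{cor:tensor}
For every $h:X\to[-1,1]$, one can estimate $\cor(h)$ to within $\pm\e$, with probability $2/3$, from $\poly(1/\e)$ entries of $h$ chosen non-adaptively. The polynomial does not depend on $d,n_1,\dots,n_d$.
\end{corollary}

\paragraph{Structure of the Paper.}
Section~\ref{sec:test} derives Theorem~\ref{thm:main} and its corollaries from two statements. The first, on merging coordinates, is proved in Section~\ref{sec:merge}. The second, on small distances, is proved in Section~\ref{sec:small}. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:further} lists open questions.

\section{Sample in a Grid Test}\label{sec:test}

Inner products and norms are those of real $L^2$ with respect to the underlying probability measure, and $t_+=\max(t,0)$. All constants in $O(\cdot)$ are absolute. For $B\subseteq[d]$ put $X_B=\prod_{i\in B}[n_i]$. If $B$ is empty, this is a single point, and its sign products are the constants $\pm1$. The \emph{blocks} of a coloring $c$ are the sets $B_j=c^{-1}(j)$. Throughout, $m\ge8$ and
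\[
r=m^3,\qquad N=m^8,\qquad \kappa=\sqrt{(\ln m)/m}.
\]

We denote by $G=(c,a^1,\dots,a^r)$ the random grid of Step~1, and by $f_G=f\circ\rho$ the induced function on $[r]^m$. If $g$ is a direct sum then so is $g_G$, and for each fixed $z$ the point $\rho(z)$ is distributed as a random point of $X$. Therefore
\begin{equation}\label{eq:easy}
\E_G\delta(f_G)\le\delta(f),\qquad\text{and likewise}\qquad\E_G\cor(h_G)\ge\cor(h).
\end{equation}
Most of the work lies in the converse.

\begin{theorem}\label{thm:grid}
Every $f:X\to\F$ satisfies $\E_G\delta(f_G)\ge\big(1-O(\kappa^{1/3})\big)\,\delta(f)$.
\end{theorem}

\subsection{Merging the coordinates and sampling the alphabets}

One passes from $X$ to the grid in two stages. First, each block becomes a single coordinate with alphabet $X_{B_j}$. This replaces $\cor(h)$ by
\[
\cor_c(h)=\max\{\ip{h}{\chi_1\otimes\dots\otimes\chi_m}\;:\;\chi_j:X_{B_j}\to\{-1,1\}\text{ arbitrary}\}\;\ge\;\cor(h).
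\]

\begin{theorem}[Merging theorem]\label{thm:merge}
Every $h:X\to[-1,1]$ satisfies $\E_c\big[\cor_c(h)^3\big]\le\cor(h)^3+O(\kappa)$.
\end{theorem}

Second, each alphabet $X_{B_j}$ is replaced by the $r$ samples $a^1_{B_j},\dots,a^r_{B_j}$. Given $c$, these $mr$ samples are independent.

\begin{lemma}\label{lem:alphabet}
For every $h:X\to[-1,1]$ and every $c$, we have $\E_{a^1,\dots,a^r}\cor(h_G)\le\cor_c(h)+2/\sqrt m$.
\end{lemma}

\begin{proof}
We replace the alphabets one after another. Since $2m/\sqrt r=2/\sqrt m$, it suffices to show that one replacement raises the expected correlation by at most $2/\sqrt r$.

Let $g$ be the current function, and let $g_y$ be its restriction to the value $y$ of the coordinate being replaced. With $\chi$ ranging over sign products of the other coordinates, the correlation is $\max_\chi\E_y|\ip{g_y}{\chi}|$ before the replacement and $\max_\chi\frac1r\sum_s|\ip{g_{y_s}}{\chi}|$ after it.

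Let $\xi_1,\dots,\xi_r$ be independent uniform signs. We use two standard facts about a finite class of functions $u$ \cite[Lemmas 26.2 and 26.9]{SB}. The first is symmetrization:
\[
\E\max_u\Big(\frac1r\sum_su(y_s)-\E u\Big)\le 2\,\E\max_u\frac1r\sum_s\xi_su(y_s).
\]
The second is that the right-hand side does not grow if every $u$ is composed with a fixed $1$-Lipschitz function, here the absolute value. So the expected increase is at most
\[
\frac2r\,\E\max_\chi\Big\langle\sum_s\xi_sg_{y_s},\chi\Big\rangle\le\frac2r\,\E\Big\|\sum_s\xi_sg_{y_s}\Big\|\le\frac{2}{\sqrt r}.\qedhere
\]
\end{proof}

Additive errors say nothing when $\delta(f)$ is very small. For that range we use the following.

\begin{proposition}\label{prop:small}
If $\delta=\delta(f)\le1/4$, then $\E_G\delta(f_G)\ge(1-8\delta-41/\sqrt m)\,\delta$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:grid}}

For $u\ge v\ge0$ we have $(u-v)^3\le u^3-v^3$ and $3v^2(u-v)\le u^3-v^3$. Hence Theorem~\ref{thm:merge}, Jensen's inequality and Lemma~\ref{lem:alphabet} give
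\begin{equation}\label{eq:additive}
\E_G\cor(h_G)-\cor(h)\le
\begin{cases}
O(\kappa^{1/3})&\text{for every }h:X\to[-1,1],\\
O(\kappa)&\text{if moreover }\cor(h)\ge1/2.
\end{cases}
\end{equation}
Take $h=(-1)^f$ and $\delta=\delta(f)$, and consider the loss $\delta-\E_G\delta(f_G)$.
\begin{itemize}
\item If $\delta>1/4$, the first line of \eqref{eq:additive} bounds it by $O(\kappa^{1/3})\,\delta$.
\item If $\sqrt\kappa\le\delta\le1/4$, the second line bounds it by $O(\sqrt\kappa)\,\delta$.
\item Otherwise, Proposition~\ref{prop:small} bounds it by $O(\sqrt\kappa)\,\delta$.
\end{itemize}
As $\kappa<1$, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

In view of \eqref{eq:easy} and Theorem~\ref{thm:grid}, Theorem~\ref{thm:main} follows by applying the next lemma to $g=f_G$.

\begin{lemma}
Let $g:[r]^m\to\F$, let $z^1,\dots,z^N$ be independent and uniform, and let $\widehat\delta$ be the least fraction of these samples on which $g$ differs from a direct sum. Then $(1-5/\sqrt m)\,\delta(g)\le\E\widehat\delta\le\delta(g)$.
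\end{lemma}

\begin{proof}
Let $\psi^*$ be a direct sum nearest to $g$. Comparing $g$ with $\psi^*$ gives the upper bound. For the lower bound we may assume $m>25$. There are at most $2^{mr}=2^{m^4}$ direct sums on $[r]^m$.

Suppose $\delta(g)\ge1/(4r)$, and put $\theta=4/\sqrt m$. By the Chernoff bound, a fixed direct sum differs from $g$ on less than a $(1-\theta)\delta(g)$ fraction of the samples with probability at most $e^{-\theta^2N\delta(g)/2}\le e^{-2m^4}$. Thus $\widehat\delta\ge(1-\theta)\delta(g)$ except with probability $e^{-m^4}\le1/\sqrt m$, which suffices.

Now suppose $\delta(g)<1/(4r)$. A nonzero direct sum is either the constant $1$, or non-constant on every line in some coordinate direction. So every direct sum $\psi\ne\psi^*$ has $\dist(\psi,\psi^*)\ge1/r$. Put
\[
Y_s=\mathbf 1[g(z^s)\ne\psi(z^s)]-\mathbf 1[g(z^s)\ne\psi^*(z^s)].
\]
Then $\Pr[Y_s=-1]\le1/(4r)$ and $\Pr[Y_s=1]\ge3/(4r)$, so $\E2^{-Y_s}\le1-1/(8r)$. Whatever the value of $z^1$, Markov's inequality gives
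\[
\Pr\Big[\sum_sY_s\le0\;\Big|\;z^1\Big]\le2\Big(1-\frac1{8r}\Big)^{N-1}\le4e^{-m^5/8}.
\]
Let $\mathcal A$ be the event that $\psi^*$ attains the minimum defining $\widehat\delta$. A union bound over $\psi$ shows that $\Pr[\mathcal A\mid z^1]\ge1-1/\sqrt m$. By symmetry among the samples,
\[
\E\widehat\delta\ge\Pr[\mathcal A\text{ and }g(z^1)\ne\psi^*(z^1)]\ge(1-1/\sqrt m)\,\delta(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tolerant}]
Choose $m$ so that the factor in Theorem~\ref{thm:main} is at least $1-\e/3$. The rejection probability is at most $\delta_0$ in one case, and at least $(1+\e/3)\delta_0$ in the other. By the Chernoff bound, $O(\e^{-2}/\delta_0)$ repetitions tell them apart.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
Make the queries of Test~\ref{test:main}, and let $Y=\max_\chi\frac1N\sum_sh_G(z^s)\chi(z^s)$, where $\chi$ ranges over the at most $2^{mr}$ sign products on $[r]^m$. Hoeffding's maximal inequality gives
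\[
\cor(h_G)\le\E[Y\mid G]\le\cor(h_G)+\sqrt{2mr/N}.
\]
By \eqref{eq:easy} and \eqref{eq:additive}, $|\E Y-\cor(h)|\le\e/2$ for a suitable $m=\poly(1/\e)$. Output the average of $O(\e^{-2})$ independent copies of $Y$.
\end{proof}

\section{The Merging Theorem}\label{sec:merge}

\noindent{\bf Theorem~\ref{thm:merge} (restated).} {\it Every $h:X\to[-1,1]$ satisfies $\E_c\big[\cor_c(h)^3\big]\le\cor(h)^3+O(\kappa)$.}

\medskip
Here is the plan, for correlations of constant size. If we average $h$ against fixed functions on all blocks but one, we are left with a function $F$ on that block. We show that $F$ is typically within $O(1/m)$, in norm, of a real product function, however the other functions were chosen. The sign of this product function is our sign product for the block. An error of $O(1/m)$ in each of $m$ blocks is too large. But the error matters only where a sign changes, and by treating the blocks in a suitable order we keep these sets small.

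\subsection{The product test}

A \emph{product function} is a scalar multiple of a tensor product of real functions of single coordinates. On $L^2(X\times X)$, let $\sigma_i$ be the operator that exchanges the $i$-th coordinates of the two copies of $X$. The $\sigma_i$ are commuting orthogonal involutions. For $B\subseteq[d]$ put
\[
\sigma_B=\prod_{i\in B}\sigma_i,\qquad \Pi_B=\prod_{i\in B}\frac{I+\sigma_i}{2}.
\]
We use the same symbols for these operators on $L^2(X_B\times X_B)$. Note that $\Pi_B$ is an orthogonal projection and that $\Pi_B\sigma_B=\Pi_B$.

The next lemma is the soundness of the product test of Harrow and Montanaro \cite{HM}; see \cite{BJW} for its optimal form. We need real product functions, so we include a proof. It follows the induction of Soleimanifar and Wright \cite{SW}.

\begin{lemma}\label{lem:product}
For every $F:X_B\to\mathbb R$ there is a product function $b$ with $\|F-b\|\le\|F\|$ and
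\[
\|F\|^2\,\|F-b\|^2\le2\,\|(I-\Pi_B)(F\otimes F)\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\|F\|=1$. Let $\omega(F)$ be the maximum of $\ip Fu^2$ over product functions $u$ of norm $1$, and let $P(F)=\|\Pi_B(F\otimes F)\|^2$. The nearest product function is at squared distance $1-\omega(F)$ from $F$. So we must show that $2P(F)-1\le\omega(F)$.

If $|B|\le1$ then $\omega(F)=1$, and we are done. Otherwise pick $i\in B$, put $B'=B\setminus\{i\}$, and take a singular value decomposition $F=\sum_k\sqrt{\lambda_k}\,u_k\otimes v_k$ across $\{i\}$ and $B'$. Here $\sum_k\lambda_k=1$. Since $\Pi_{B'}(v_k\otimes v_l)=\Pi_{B'}(v_l\otimes v_k)$, the function $\Pi_B(F\otimes F)$ equals
\[
\sum_k\lambda_k(u_k\otimes u_k)\otimes\Pi_{B'}(v_k\otimes v_k)
+\sum_{k<l}\sqrt{\lambda_k\lambda_l}\,(u_k\otimes u_l+u_l\otimes u_k)\otimes\Pi_{B'}(v_k\otimes v_l).
\]
The terms are orthogonal. For $k\ne l$ we have $\|\Pi_{B'}(v_k\otimes v_l)\|^2\le\|\frac12(v_k\otimes v_l+v_l\otimes v_k)\|^2=\frac12$. Hence
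\[
P(F)\le\sum_k\lambda_k^2P(v_k)+\frac12\Big(1-\sum_k\lambda_k^2\Big).
\]
By induction, and because $\lambda_k\omega(v_k)\le\omega(F)$ for every $k$,
\[
2P(F)-1\le\sum_k\lambda_k^2\big(2P(v_k)-1\big)\le\sum_k\lambda_k^2\,\omega(v_k)\le\omega(F).\qedhere
\]
\end{proof}

\subsection{The effect of a random coloring}

As in \cite{BHN}, we compare exchanges of whole blocks with exchanges of single coordinates. For a coloring $c$ define
\[
Q=\prod_{j=1}^m\frac{I+\sigma_{B_j}}2,\qquad \zeta_j=2\,\|(I-\Pi_{B_j})\,Q\,(h\otimes h)\|^2 .
\]
The numbers $\zeta_j$ depend only on $h$ and $c$. The following bound is obtained from the parity argument of \cite{BHN} by keeping count of the blocks.

\begin{lemma}\label{lem:zeta}
$\E_c\sum_{j}\zeta_j\le8/m$.
\end{lemma}

\begin{proof}
Decompose $h\otimes h=\sum_{W\subseteq[d]}v_W$ orthogonally, where $\sigma_iv_W=-v_W$ for $i\in W$ and $\sigma_iv_W=v_W$ for $i\notin W$. Then $\sum_W\|v_W\|^2\le1$. Call $W$ \emph{paired} if it meets every block in an even number of elements. The operator $(I-\Pi_{B_j})Q$ fixes $v_W$ if $W$ is paired and meets $B_j$, and annihilates it otherwise. Let $\nu(W)$ be the number of blocks that $W$ meets if $W$ is paired, and $0$ if it is not. Then
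\[
\sum_j\zeta_j=2\sum_W\nu(W)\,\|v_W\|^2,
\]
and it suffices to prove $\E_c\nu(W)\le4/m$ for every $W$. We may assume that $w=|W|$ is even and positive.

Let $p_w$ be the probability that $W$ is paired. A paired set has a perfect matching with monochromatic edges, so $p_w\le(w-1)!!\,m^{-w/2}$. Put $u_w=\frac w2(w-1)!!\,m^{-w/2}$. Then $u_2=1/m$ and
\[
\frac{u_{w+2}}{u_w}=\frac{(w+1)(w+2)}{wm}\le\frac{w+4}{m}.
\]
Since $\nu(W)\le w/2$, for $w\le m-2$ we get $\E\nu(W)\le\frac w2p_w\le u_w\le1/m$.

For larger $w$, let $w_0\ge m/2$ be the largest even integer that is at most $m-2$. Expanding the power shows that $p_w=\E\big(\frac1m\sum_j\xi_j\big)^w$ for independent uniform signs $\xi_1,\dots,\xi_m$. Hence $p_w\le p_{w_0}\le2/(w_0m)$, and $\E\nu(W)\le mp_w\le4/m$.
\end{proof}

\begin{lemma}\label{lem:block}
Fix $c$ and $j$. For $l\ne j$ let $\chi_l:X_{B_l}\to\{-1,1\}$ be arbitrary, and put $u=\bigotimes_{l\ne j}\chi_l$. Define $F(x)=\E_yh(x,y)u(y)$ for $x\in X_{B_j}$. Then some product function $b$ on $X_{B_j}$ satisfies
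\[
\|F\|\,\|F-b\|\le\zeta_j^{1/2}\qquad\text{and}\qquad\|F-b\|\le\zeta_j^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $L:L^2(X\times X)\to L^2(X_{B_j}\times X_{B_j})$ multiply by $u\otimes u$ and then average over the coordinates outside $B_j$ in both copies. This operator has norm at most $1$, and it maps $h\otimes h$ to $F\otimes F$. It commutes with $\sigma_i$ for $i\in B_j$. For $l\ne j$ we have $L\sigma_{B_l}=L$, because $\sigma_{B_l}$ fixes $u\otimes u$. Since also $\sigma_{B_j}$ fixes $F\otimes F$,
\[
L\,(I-\Pi_{B_j})\,Q\,(h\otimes h)=(I-\Pi_{B_j})(F\otimes F).
\]
Thus $2\|(I-\Pi_{B_j})(F\otimes F)\|^2\le\zeta_j$, and Lemma~\ref{lem:product} gives the first inequality. The second follows from it and $\|F-b\|\le\|F\|$.
\end{proof}

\subsection{Rounding one block at a time}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Fix $c$, and start with a function $\chi=\chi_1\otimes\dots\otimes\chi_m$ that attains $\cor_c(h)$. We replace the factors $\chi_j$ by sign products, one at each step. Suppose that $t\ge1$ blocks are still untreated, and let $D=\ip h\chi$ for the current $\chi$. If $D\le0$, we stop.

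Otherwise, put $H_j=\E[h\chi\mid x_{B_j}]$. The functions $H_j-D$ are projections of $h\chi$ onto mutually orthogonal subspaces, so $\sum_j\|H_j-D\|^2\le1$. Choose an untreated block $j$ with
\[
\|H_j-D\|\le t^{-1/2}.
\]
The function $F=\chi_jH_j$ has the form considered in Lemma~\ref{lem:block}, and $\|F\|=\|H_j\|\ge D$. Let $b$ be the product function given by that lemma, and put $R=|F-b|$. Then
\begin{equation}\label{eq:R}
D\|R\|\le\zeta_j^{1/2},\qquad D\|R\|^2\le\zeta_j^{3/4}.
\end{equation}
Taking the signs of the factors of $b$ gives a sign product $\psi$ on $X_{B_j}$ with $\psi b=|b|$. We replace $\chi_j$ by $\psi$. With $Z=\{x\in X_{B_j}:\psi(x)\ne\chi_j(x)\}$, the new correlation is
\[
D'=\ip F\psi=D-2\,\E[H_j\mathbf 1_Z].
\]

On $Z$ we have $\chi_jb\le0$, and so $H_j=\chi_j(F-b)+\chi_jb\le R$. It follows that $D\le R+|H_j-D|$ on $Z$. Together these give the pointwise bound
\[
D\,H_j\mathbf 1_Z\le R\,\big(R+|H_j-D|\big).
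\]
By Cauchy--Schwarz, $D(D-D')\le2\|R\|^2+2t^{-1/2}\|R\|$. The function $s\mapsto(s_+)^3$ is convex, so by \eqref{eq:R},
\begin{equation}\label{eq:step}
D^3-(D'_+)^3\le3D^2(D-D')\le6\,\zeta_j^{3/4}+6\,(\zeta_j/t)^{1/2}.
\end{equation}

When the process ends, either the correlation is non-positive or $\chi$ is a sign product on $X$. In both cases the positive part of the correlation is at most $\cor(h)$. Each block $j$ and each value of $t$ occurs at most once. Put $\zeta=\sum_j\zeta_j$. Summing \eqref{eq:step}, and applying the inequalities of H\"older and Cauchy--Schwarz, we obtain
\[
\cor_c(h)^3-\cor(h)^3\le6\,m^{1/4}\zeta^{3/4}+6\,\zeta^{1/2}\Big(\sum_{t=1}^m\frac1t\Big)^{1/2}.
\]
The right-hand side is increasing and concave in $\zeta$, and $\E_c\zeta\le8/m$ by Lemma~\ref{lem:zeta}. Its expectation is therefore $O(m^{-1/2})+O(\kappa)=O(\kappa)$.
\end{proof}

\begin{remark}\label{rem:tight}
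The error term of Theorem~\ref{thm:merge} is optimal up to the factor $\sqrt{\ln m}$. On $\{-1,1\}^d$ with $d$ even, let $h(x)=1$ if $x_1=1$, and let $h(x)$ be the majority of $x_2,\dots,x_d$ otherwise. Then $\cor(h)=1/2$. Define a function on the block of $x_1$ by the same rule, taking the majority within the block, and use the constant $1$ on all other blocks. For large $d$ this gives $\E_c\cor_c(h)\ge1/2+\Omega(m^{-1/2})$.
\end{remark}

\section{Functions Close to a Direct Sum}\label{sec:small}

This section proves Proposition~\ref{prop:small}. We regard $\F$-valued functions as real functions with values $0$ and $1$. The first lemma says that, up to second order, a sparse function can only be corrected by flipping the slices on which it is mostly $1$.

\begin{lemma}\label{lem:sparse}
Let $g:[r]^m\to\{0,1\}$ have mean $\alpha$, and put $g_j=\E[g\mid z_j]$. Then
\[
\delta(g)\ge\alpha-8\alpha^2-2\sum_{j}\E\big(g_j-\tfrac12\big)_+ .
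\]
\end{lemma}

\begin{proof}
We may assume $\alpha<1/8$. A direct sum $\psi$ nearest to $g$ has $\E\psi\le2\alpha$. Write $\psi=\gamma\oplus\bigoplus_j\mathbf 1_{Z_j}(z_j)$, where $\gamma\in\F$ and each $Z_j\subseteq[r]$ has density $\beta_j\le1/2$. Then
\[
(-1)^\gamma\prod_j(1-2\beta_j)=1-2\E\psi\ge1-4\alpha\ge2^{-8\alpha}.
\]
Hence $\gamma=0$, and $\beta=\sum_j\beta_j$ satisfies $e^{-2\beta}\ge2^{-8\alpha}$. In particular $\beta^2\le8\alpha^2$.

Let $M=\sum_j\mathbf 1_{Z_j}(z_j)$, summed over the integers. Then $0\le M-\psi\le M(M-1)$, and $\E[M(M-1)]\le\beta^2$. Therefore
\[
\dist(g,\psi)=\alpha-\E[\psi(2g-1)]\ge\alpha-\beta^2-\sum_j\E[\mathbf 1_{Z_j}(2g_j-1)],
\]
which implies the claim.
\end{proof}

We use the Efron--Stein decomposition $f=\sum_Uf^{=U}$ of a real function on a product space \cite[Section 8.3]{OD}. Its terms are orthogonal, and $\E[f\mid x_B]=\sum_{U\subseteq B}f^{=U}$.

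Fix $c$, and consider this decomposition with the blocks as coordinates. If $z,z'\in[r]^m$ are independent and uniform, then on each block independently, $\rho(z)$ and $\rho(z')$ use the same sample with probability $1/r$ and independent samples otherwise. So the grid average $\E_zf_G(z)$, whose mean is $\E f$, has second moment $\sum_{J\subseteq[m]}r^{-|J|}\|f^{=J}\|^2$. For a $\{0,1\}$-valued $f$ this gives
\begin{equation}\label{eq:variance}
\Var_{a^1,\dots,a^r}\big(\E_zf_G(z)\big)\le\Var(f)/r\le\E[f]/r .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Adding a direct sum to $f$ changes neither $\delta(f)$ nor $\delta(f_G)$. So we may assume that $0$ is a direct sum nearest to $f$, and then $\E f=\delta$. The indicator of $\{x_i=v\}$ is a direct sum, so $\E[f\mid x_i]\le1/2$ everywhere. Put
\[
\tau=\tfrac12-\delta\ge\tfrac14,\qquad\varphi_i=\E[f\mid x_i]-\delta .
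\]
Then $\varphi_i\le\tau$ and $\sum_i\|\varphi_i\|^2\le\delta$.

Let $\alpha$ be the average of $f_G$, and let $\pi_j$ be its average over the slice $z_j=1$. We have $\E\alpha=\delta$, and $\E\alpha^2\le\delta^2+\delta/r$ by \eqref{eq:variance}. Parallel slices are identically distributed, so Lemma~\ref{lem:sparse} yields
\begin{equation}\label{eq:reduce}
\E_G\delta(f_G)\ge\delta-8\delta^2-\frac{8\delta}r-2\sum_j\E_G\big(\pi_j-\tfrac12\big)_+ .
\end{equation}

To bound the last sum, we approximate $\pi_j$ by a random variable that never exceeds $1/2$. Evaluating all functions at the point $a^1$, define
\[
q_j=\E[f\mid x_{B_j}],\qquad \ell_j=\delta+\sum_{i\in B_j}\varphi_i,\qquad A_j=\frac12-\tau\prod_{i\in B_j}\Big(1-\frac{\varphi_i}{\tau}\Big)\le\frac12 .
\]
We compare each of $\pi_j,q_j,\ell_j$ with the next variable in the sequence $\pi_j,q_j,\ell_j,A_j$.

Given $c$ and $a^1_{B_j}$, the variable $\pi_j$ is a grid average of the restriction of $f$ to this value of the block. It has conditional mean $q_j$ and, by \eqref{eq:variance}, conditional variance at most $q_j/r$. Thus
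\[
\sum_j\E(\pi_j-q_j)^2\le m\delta/r=\delta/m^2.
\]
A nonempty set $U\subseteq[d]$ lies within one block with probability $m^{1-|U|}$. Decomposing $f$ over the original coordinates, we get
\[
\sum_j\E(q_j-\ell_j)^2=\sum_{|U|\ge2}m^{1-|U|}\|f^{=U}\|^2\le\delta/m .
\]
In the expansion of $A_j$, the terms of degree at most one add up to $\ell_j$, and the other terms are orthogonal. With $s=\delta/(m\tau^2)\le4/m\le1$,
\[
\sum_j\E(\ell_j-A_j)^2=\tau^2\sum_{|U|\ge2}m^{1-|U|}\prod_{i\in U}\frac{\|\varphi_i\|^2}{\tau^2}
\le\tau^2m(e^s-1-s)\le\tau^2ms^2\le\frac{4\delta}m .
\]
The triangle inequality now gives $\sum_j\E(\pi_j-A_j)^2\le16\delta/m$.

Next, $\sum_j\E(q_j-\delta)^2\le\Var(f)\le\delta$ by orthogonality. So Chebyshev's inequality gives
\[
\sum_j\Pr\big[\pi_j>\tfrac12\big]\le\tau^{-2}\sum_j\E(\pi_j-\delta)^2\le16\,(\delta+\delta/m^2)\le25\delta .
\]
Finally, $(\pi_j-\frac12)_+\le|\pi_j-A_j|\cdot\mathbf 1[\pi_j>\frac12]$. By Cauchy--Schwarz, $\sum_j\E(\pi_j-\frac12)_+\le20\delta/\sqrt m$. Substituting this in \eqref{eq:reduce}, and using $8/r\le1/\sqrt m$, proves the proposition.
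\end{proof}

\section{A Lower Bound on the Number of Queries}\label{sec:lower}

We use a theorem of Bernstein \cite{Ber}: for some absolute constant $\beta>0$ and all $q\ge1$, every real polynomial of degree at most $q$ differs from $|s|$ by at least $\beta/q$ at some point $s\in[-1,1]$.

\begin{proposition}\label{prop:lower}
Let $\e\in(0,1)$, $\lambda>0$ and $n\ge\e^{-2}$. Suppose that a possibly adaptive test with $q$ queries rejects every $f:[n]^2\to\F$ with probability between $(1-\e)\lambda\,\delta(f)$ and $\lambda\,\delta(f)$. Then $q=\Omega(1/\e)$.
\end{proposition}

\begin{proof}
Clearly $q\ge1$. For $s\in[-1,1]$, let the values of $f$ be independent, each equal to $1$ with probability $(1-s)/2$. The overall rejection probability $p(s)$ is a polynomial in $s$ of degree at most $q$.

Every fixed direct sum has expected distance at least $(1-|s|)/2$ from $f$, with equality for one of the constants. There are at most $2^{2n}$ direct sums, so by Hoeffding's maximal inequality,
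\[
\frac{1-|s|}2-\frac1{\sqrt n}\le\E\delta(f)\le\frac{1-|s|}2 .
\]
Hence $1-2p(s)/\lambda$ is within $3\e$ of $|s|$ on all of $[-1,1]$, and $q\ge\beta/(3\e)$.
\end{proof}

\section{Further Directions}\label{sec:further}

\begin{enumerate}
\item The optimal number of queries in Theorem~\ref{thm:main} lies between $\Omega(1/\e)$ and $\widetilde O(\e^{-48})$. What is the right exponent?
\item Can the cubes be removed from Theorem~\ref{thm:merge}? Then $\widetilde O(\e^{-2})$ blocks would suffice, which matches Remark~\ref{rem:tight}.
\item Does Theorem~\ref{thm:main} hold over every abelian group, as the constant-factor result of \cite{BP} does? We have not been able to prove this. Our rounding uses the fact that the sign of a product is the product of the signs. In a larger group, the most likely value of a sum of independent variables need not be the sum of their most likely values.
\end{enumerate}

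\end{document}
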